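\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\X}{\mathbb X}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFL}{\mathcal{HFL}}
\newcommand{\HFLa}{\widehat{\mathrm{HFL}}}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\cnt}{\#\widehat{\mathcal M}}
\newcommand{\als}{\boldsymbol\alpha}
\newcommand{\bes}{\boldsymbol\beta}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{The skein exact sequence for the full link Floer complex}
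\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the oriented skein exact triangle for the full link Floer complex. It holds over the integers, with an independent variable for every basepoint, for links in any closed oriented three-manifold. In $S^3$ the proof is combinatorial. We also construct, with $\Z/2$ coefficients, a skein exact sequence for full twists on any number of strands, which respects the whole Alexander multi-grading.
\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology \cite{Knots,Ras,Links} attaches to an oriented $\ell$-component link $L\subset S^3$ a chain complex $\CFL(L)$ over $\Z[U_1,\dots,U_\ell,V_1,\dots,V_\ell]$. This \emph{full complex} has a Maslov grading, and an Alexander grading for each component. We write $\HFL_d(L,s)$ for its homology in Maslov grading $d$ and total Alexander grading $s$. For a knot, it carries the same information as $\mathrm{CFK}^\infty$. Setting the $V_i$ to zero gives the minus version of the theory, and setting the $U_i$ to zero as well gives the hat version.

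Let $L_+$, $L_-$ and $L_0$ differ by a positive crossing, a negative crossing and the oriented resolution. An exact sequence relating their hat homologies was found in \cite{Knots}. Ozsv\'ath and Szab\'o \cite{Skein} then proved bigraded sequences for the hat and minus versions; see also \cite[Chapter 9]{OSS}, and \cite{PW,Zib} for tangles. For the full complex, Alishahi, Gorsky and Liu \cite{AGL} deduced a triangle from the surgery exact triangle. They work in $S^3$, over power series with $\Z/2$ coefficients, at a crossing between different components, and they conjecture the signs which should appear over $\Z$. At a self-crossing, a triangle with the same coefficients can be extracted from the surgery triangle and the description of knotifications in \cite{BLZ}.

Our first goal is the skein sequence for the full complex, free of these restrictions.

\begin{theorem}\label{thm:main}
Let $L_+,L_-,L_0$ be an oriented skein triple in $S^3$. If the two strands at the crossing lie on one component of $L_+$, which splits into components $a$ and $b$ of $L_0$, there is a long exact sequence
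{\small
\[
\cdots\to\HFL_d(L_+,s)\to\HFL_d(L_-,s)\to
H_{d-1}\Big(\frac{\CFL(L_0)}{(U_a-U_b,\,V_a-V_b)},s\Big)\to\HFL_{d-1}(L_+,s)\to\cdots.
\]}%
If they lie on different components, there is a long exact sequence
\[
\cdots\to\HFL_d(L_+,s)\to\HFL_d(L_-,s)\to\HFL_d(L_0,s)\to\HFL_{d-1}(L_+,s)\to\cdots.
\]
The maps are linear over the ring $\Z[U_1,\dots,U_\ell,V_1,\dots,V_\ell]$ of $L_+$. In the second sequence, the variables of both strands act on $\HFL(L_0)$ as those of the merged component.
\end{theorem}

The first sequence comes from an exact triangle of complexes, so for knots it is a skein triangle for $\mathrm{CFK}^\infty$. The second needs none of the auxiliary tensor factors of \cite{Skein}.

Both are specializations of one statement. A link $\LL$ with basepoints $w_1,z_1,\dots,w_n,z_n$ in a three-manifold $Y$ has a Floer complex $\CC(\LL,\spinc)$ over $R=\Z[U_1,\dots,U_n,V_1,\dots,V_n]$, whose differential squares to a scalar (see Section~\ref{sec:Floer}). A \emph{pointed skein triple} consists of three pointed links which agree outside a ball $B$ and form the three skein tangles inside it. We require that the strands enter $B$ at $w_1,w_2$, leave at $z_1,z_2$, and carry no other basepoints in $B$. In $\LL_\pm$ they join $w_i$ to $z_i$. Let $\KK$ be the free $R$-module on $e_0,e_1$, with
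\[
de_1=(U_1-U_2)e_0,\qquad de_0=(V_2-V_1)e_1 .
\]

\begin{theorem}\label{thm:strong}
Let $\LL_+,\LL_-,\LL_0$ be a pointed skein triple in a closed, connected, oriented three-manifold $Y$, and let $\spinc\in\mathrm{Spin}^c(Y)$. There is an $R$-linear chain map $f\colon\CC(\LL_+,\spinc)\to\CC(\LL_-,\spinc)$ and an $R$-linear homotopy equivalence
\[
\Cone(f)\simeq\CC(\LL_0,\spinc)\otimes_R\KK .
\]
If $c_1(\spinc)$ and the homology class of the link are torsion, then $f$ and the equivalence preserve the absolute bigrading $(\gr_w,\gr_z)$, where $e_0$ and $e_1$ have bidegrees $(1,0)$ and $(0,1)$.
\end{theorem}

No variables are identified here, and no completion is taken. Setting all $V_i=0$ turns $\KK$ into the mapping cone of $U_1-U_2$, and recovers \cite[Theorem 3.1]{Skein}, from which the sequences of that paper follow.

These triangles involve only two strands, and they add up the Alexander gradings of the strands involved. Our second goal is a sequence with neither limitation. Let $L\subset S^3$ be an oriented link, and let $D$ be an oriented disk meeting it transversely in $m\ge1$ points, with any signs and on any components. Let $\lambda\in\Z^\ell$ record the linking numbers of $\partial D$ with the components, and let $|\lambda|$ be their sum. Write $L(k)$ for the result of adding $k$ right-handed full twists along $D$. Put
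\[
\mathcal A=\Big\{-\tfrac{m-1}2,\,-\tfrac{m-3}2,\,\dots,\,\tfrac{m-1}2\Big\},\qquad
\mu_a=\tfrac14-\big(a-\tfrac{|\lambda|}2\big)^2\in2\Z\quad(a\in\mathcal A).
\]

\begin{theorem}\label{thm:twist}
Take coefficients in $\F=\Z/2$. For $I\subseteq I'\subseteq\mathcal A$ there are module maps $D_{I,I'}\colon\CFL(L(|I|))\to\CFL(L(|I'|))$, with $D_{I,I}=\partial$, whose sum makes
\[
\bigoplus_{I\subseteq\mathcal A}\CFL(L(|I|))
\]
a contractible chain complex. The map $D_{I,I'}$ shifts the Alexander multi-grading by $\sum_{a\in I'\setminus I}a\lambda$, and the Maslov grading by $-1+\sum_{a\in I'\setminus I}(\mu_a+1)$.
\end{theorem}

In other words, the sequence
\[
0\to\CFL(L(0))\to\CFL(L(1))^{m}\to\CFL(L(2))^{\binom m2}\to\dots\to\CFL(L(m))\to0
\]
is exact up to homotopy, and stays so after any specialization of the variables. Its length is optimal; see Remark~\ref{rem:sharp}. For $m=2$ it is an exact triangle, whose hat version, with relative gradings, is due to Zibrowius \cite[Theorem 6.4]{Zib}. For general $m$ it is analogous to the categorical diagonalization of the full twist by Elias and Hogancamp \cite{EH}. Other aspects of twist families are studied in \cite{LC,Az,AGL2}. Theorem~\ref{thm:twist} is proved only modulo two and in $S^3$, since it rests on the graded link surgery formula.

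To prove Theorem~\ref{thm:strong}, we weight holomorphic disks by $2\times2$ matrices. The matrices represent Zibrowius's peculiar algebra \cite{Zib}, and the representations we use are modelled on those of Jensen, King and Su \cite{JKS}. A factor like $\KK$ also occurs in the $y$-ified HOMFLY homology of Gorsky and Hogancamp \cite{GH}. Section~\ref{sec:Floer} fixes conventions, Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:strong}, and Section~\ref{sec:twist} proves Theorem~\ref{thm:twist}.

\section{Floer complexes of pointed links}\label{sec:Floer}

A \emph{pointed link} $\LL$ in $Y$ is an oriented link with basepoints $w_1,\dots,w_n$ and $z_1,\dots,z_n$. The two types alternate along the link, and every component has basepoints. In a Heegaard diagram $(\Sigma,\als,\bes)$ for $\LL$, each component of $\Sigma-\als$ and of $\Sigma-\bes$ contains one basepoint of each type. The arcs running from a $z$ to a $w$ lie in the $\alpha$-handlebody, and the others lie in the $\beta$-handlebody. We orient $\Sigma$ as the boundary of the $\alpha$-handlebody. The boundary of a domain $\phi\in\pi_2(\x,\y)$ runs from $\x$ to $\y$ along $\als$.

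Assume that $n\geq2$ and that the diagram is strongly $\spinc$-admissible. Then $\CC(\LL,\spinc)$ is freely generated over $R$ by the points $\x\in\mathbb T_\alpha\cap\mathbb T_\beta$ with $\spinc_w(\x)=\spinc$, and
\[
\partial\x=\sum_\y\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\cnt(\phi)\prod_{i=1}^nU_i^{n_{w_i}(\phi)}V_i^{n_{z_i}(\phi)}\ \y ;
\]
see \cite{Links,ZemTQFT}. The sum is finite, and only domains with non-negative multiplicities contribute. As in \cite{Skein}, we orient the moduli spaces so that $\alpha$- and $\beta$-boundary degenerations count as $+1$ and $-1$; see \cite{Sarkar,AE,AM}. Thus, for every $\psi\in\pi_2(\x,\y)$ of index two,
\begin{equation}\label{eq:ends}
\sum_{\substack{\phi*\phi'=\psi\\ \mu(\phi)=\mu(\phi')=1}}\cnt(\phi)\,\cnt(\phi')=
\begin{cases}
\phantom{-}1&\text{if $\x=\y$ and $\psi$ is a component of $\Sigma-\als$,}\\
-1&\text{if $\x=\y$ and $\psi$ is a component of $\Sigma-\bes$,}\\
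\phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}
This condition does not mention the basepoints. When $b_1(Y)>0$ it is met by several inequivalent orientation systems. We will draw all three links on one diagram, and any one of these systems can be used.

By \eqref{eq:ends}, $\CC(\LL,\spinc)$ is a \emph{curved complex}: a $\Z/2$-graded module with an odd endomorphism whose square is a scalar, called the curvature. Chain maps, homotopies and cones are defined as usual between curved complexes of equal curvature. Curvatures add under tensor product.

If $c_1(\spinc)$ and the class of the link are torsion, there is an absolute bigrading $\gr=(\gr_w,\gr_z)$. Here $\gr_w$ is the absolute grading of the complex $\mathrm{CF}^-(Y,\spinc)$ obtained by setting all $V_i=1$, so that
\[
\gr_w(\x)-\gr_w(\y)=\mu(\phi)-2\sum_i n_{w_i}(\phi)\qquad\text{for }\phi\in\pi_2(\x,\y).
\]
The grading $\gr_z$ is defined symmetrically. We put the generator of $\mathrm{HF}^-(S^3)$ in degree zero. The bidegrees of $U_i$, $V_i$ and $\partial$ are $(-2,0)$, $(0,-2)$ and $(-1,-1)$. In $\Cone(f)$, the source of $f$ is raised by $(1,1)$. For an $\ell$-component link in $S^3$, the Maslov and total Alexander gradings are
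\begin{equation}\label{eq:MA}
M=\gr_w,\qquad A=\tfrac12(\gr_w-\gr_z)-\tfrac12(n-\ell).
\end{equation}

\subsection{Grid diagrams}
For a grid diagram, the $w_i$ and $z_i$ are the $O$- and $X$-markings, and the contributing domains are the empty rectangles \cite{MOS}. Equation~\eqref{eq:ends} is then the defining property of a sign assignment \cite{MOST}.

Identify the $V$-variables along each component. The curvature vanishes, and we obtain the Rees module of the multi-filtered grid complex. Choose one $U$-variable on each component. Over the chosen variables and the $V$'s, the quasi-isomorphism type of this complex is the invariant $\CFL(L)$. The remaining $U$-variables are homotopic to the chosen ones on their components \cite{MOST,OSS}.

\section{Proof of the skein sequence}\label{sec:proof}

Write $C_\pm=\CC(\LL_\pm,\spinc)$, $C_0=\CC(\LL_0,\spinc)$, $u=U_1-U_2$ and $v=V_2-V_1$. There are surjective chain maps
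\begin{equation}\label{eq:quotients}
C_0\otimes\KK\to(C_0/u)\,e_0,\qquad C_0\otimes\KK\to(C_0/v)\,e_1 .
\end{equation}
Their kernels are contractible. Indeed, the submodule of $\KK$ spanned by $ue_0$ and $e_1$ is contracted by $ue_0\mapsto e_1$, and the one spanned by $e_0$ and $ve_1$ is contracted by $ve_1\mapsto e_0$. We begin by deducing Theorem~\ref{thm:main}.

\begin{proof}[Theorem~\ref{thm:strong} $\Rightarrow$ Theorem~\ref{thm:main}]
Use a grid diagram for the triple, as in Section~\ref{sec:diagram} below, and identify the $V$-variables along each of the $\ell$ components of $L_+$. Then $C_\pm$ become models for $\CFL(L_\pm)$. The curvature of $C_0\otimes\KK$ vanishes, so the maps \eqref{eq:quotients} are quasi-isomorphisms whenever $u$, respectively $v$, is non-zero.

Suppose that the strands lie on one component. Then $w_1$ and $w_2$ lie on the two components $a,b$ of $L_0$, and we have already set $V_a=V_b$. So $C_0/u$ is a model for $\CFL(L_0)/(U_a-U_b,V_a-V_b)$. As $L_0$ has $\ell+1$ components, \eqref{eq:MA} shows that the factor $e_0$ raises $M$ by one and leaves $A$ unchanged.

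Suppose that they lie on different components. Then $C_0/v$ is a model for $\CFL(L_0)$. As $L_0$ has $\ell-1$ components, the factor $e_1$ changes neither $M$ nor $A$.

In each case we take the long exact sequence of $\Cone(f)$.
\end{proof}

\subsection{A diagram for the triple}\label{sec:diagram}
The three tangles project to the equatorial disk of $B$, whose boundary $\beta_0$ passes through the four basepoints. Orient $\beta_0$ so that they occur in the order
\[
(\theta_1,\theta_2,\theta_3,\theta_4)=(w_1,w_2,z_1,z_2),\qquad\text{and put}\qquad(t_1,t_2,t_3,t_4)=(U_1,U_2,V_1,V_2).
\]
Take the union of $B$ with small balls around the other arcs running from a $w$ to a $z$. Attach one-handles, away from the link and from $\beta_0$, until this union is a handlebody whose complement is a handlebody meeting the link in trivial arcs. (The one-handles of a relative handle decomposition of the exterior will do.) Let $\bes$ consist of $\beta_0$ and the belt circles of the handles, and choose $\als$ as usual.

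This is a Heegaard diagram, except that four basepoints lie on $\beta_0$. The two sides of $\beta_0$ belong to different components $\mathfrak B_r$ and $\mathfrak B_l$ of $\Sigma-\bes$, which contain no other basepoints. They lie to the right and to the left of $\beta_0$, as seen from the $\beta$-handlebody.

For $S\subset\{1,2,3,4\}$, push $\theta_i$ slightly to the right if $i\in S$, and to the left otherwise. We call this the \emph{placement} $S$. The placements $14$ and $23$ both give diagrams for $\LL_0$. Seen from the right half of $B$, the points $\theta_1,\dots,\theta_4$ occur counterclockwise, and in the placement $13$ the chord $\theta_1\theta_3$ passes over $\theta_2\theta_4$. So $13$ gives $\LL_+$, and $24$ gives $\LL_-$.

Passing between these placements changes $\spinc_w(\x)$ by the Poincar\'e dual of a loop in $B$, hence not at all. By winding the $\alpha$-curves we make all four strongly $\spinc$-admissible. This can be done for one placement after another, since finger moves preserve admissibility.

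In $S^3$ we may instead use a grid diagram, in which $\beta_0$ is a vertical circle and the markings of the two adjacent columns have cyclic order $O,O,X,X$. Every skein triple has such a diagram \cite[Chapter 9]{OSS}.

Indices are now read modulo four. Let $I_i\subset\beta_0$ be the arc from $\theta_i$ to $\theta_{i+1}$, and let $i(\x)$ be the index of the arc containing the $\beta_0$-coordinate of $\x$. For $\phi\in\pi_2(\x,\y)$, let $r_i(\phi)$ and $l_i(\phi)$ be the multiplicities just to the right and left of $\theta_i$. The boundary of $\phi$ determines a path in $\beta_0$ from $\x$ to $\y$, up to homotopy. This path crosses $\theta_i$ algebraically $r_i(\phi)-l_i(\phi)$ times.

\subsection{Complexes with matrix weights}
A \emph{representation} $N$ consists of $R$-modules $N_i$, for $i\in\Z/4$, and maps
\[
p_i\colon N_{i-1}\to N_i,\qquad q_i\colon N_i\to N_{i-1},\qquad\text{with}\qquad p_iq_i=t_i,\quad q_ip_i=t_i .
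\]
Let $P$ and $Q$ be the endomorphisms of $N_i$ obtained by going once around the cycle using the $p$'s, respectively the $q$'s. We say that $N$ has \emph{potential} $\kappa\in R$ if $P+Q=\kappa$ on every $N_i$.

Let $\phi\in\pi_2(\x,\y)$ have non-negative multiplicities. Represent its path in $\beta_0$ without backtracking. Compose the maps $p_i$ or $q_i$, according as the path crosses $\theta_i$ forwards or backwards, and multiply the result by
\[
\prod_{i=1}^4t_i^{\min(r_i(\phi),\,l_i(\phi))}\ \prod_{j=3}^nU_j^{n_{w_j}(\phi)}V_j^{n_{z_j}(\phi)} .
\]
This defines a map $N(\phi)\colon N_{i(\x)}\to N_{i(\y)}$. If each factor $t_i$ is counted as one $p_i$ and one $q_i$, then $N(\phi)$ contains $p_i$ exactly $r_i(\phi)$ times and $q_i$ exactly $l_i(\phi)$ times. Removing a backtrack by means of the relations preserves these counts. Therefore
\begin{equation}\label{eq:mult}
N(\phi*\phi')=N(\phi')\circ N(\phi).
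\end{equation}
Define
\[
C(N)=\bigoplus_\x\ \x\otimes N_{i(\x)},\qquad
\partial(\x\otimes e)=\sum_\y\sum_{\mu(\phi)=1}\cnt(\phi)\ \y\otimes N(\phi)e .
\]

\begin{lemma}\label{lem:functor}
The functor $N\mapsto C(N)$ is exact. There is an element $\omega\in R$, depending only on the diagram, such that $C(N)$ has curvature $\omega-\kappa$ whenever $N$ has potential $\kappa$.
\end{lemma}

\begin{proof}
Exactness is clear. By \eqref{eq:ends} and \eqref{eq:mult}, $\partial^2$ is the sum of $N(\psi)$ over the components $\psi$ of $\Sigma-\als$, minus the same sum for $\Sigma-\bes$. We have $N(\mathfrak B_r)=P$ and $N(\mathfrak B_l)=Q$. Every other component has $r_i=l_i$ for all $i$, and so contributes a monomial which does not depend on $N$.
\end{proof}

For a placement $S$, let $N^S$ have all its modules equal to $R$, with $(p_i,q_i)=(t_i,1)$ for $i\in S$ and $(p_i,q_i)=(1,t_i)$ otherwise. Then $C(N^S)$ is the Floer complex of that placement. In particular
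\[
C(N^{13})=C_+,\qquad C(N^{24})=C_-,\qquad C(N^{14})=C_0 .
\]

Next, four $2\times2$ matrices $p_i$ with $\det p_i=t_i$ define a representation on $R^2$, in which $q_i$ is the adjugate of $p_i$. Then $Q$ is the adjugate of $P$, so the potential is the trace of $p_4p_3p_2p_1$. For $\kappa\in R$, let $\Pi(\kappa)$ be given by
\[
p_i=\mat100{t_i}\quad(i=1,2,3),\qquad p_4=\mat\kappa1{-t_4}0 .
\]
Its potential is $\kappa$.

\begin{lemma}\label{lem:contract}
The curved complex $C(\Pi(\kappa))$ is contractible.
\end{lemma}

\begin{proof}
Treat $\kappa$ as an indeterminate, so that $\partial$ is a matrix over $R[\kappa]$ with $\partial^2=\omega-\kappa$. Its derivative $\partial'$ with respect to $\kappa$ satisfies $\partial\partial'+\partial'\partial=-1$. Now specialize $\kappa$.
\end{proof}

We also need a piece of homological algebra.

\begin{lemma}\label{lem:compare}
Let $F\to G\leftarrow F'$ be surjective chain maps of curved complexes, with contractible kernels. If $F$ and $F'$ are free $R$-modules, then $F\simeq F'$. If the data are bigraded, so is the equivalence.
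\end{lemma}

\begin{proof}
The projection of the fibre product $F\times_GF'$ to $F$ is surjective. Its kernel $H$ is the kernel of $F'\to G$, and so has a contraction $h$. Since $F$ is free, we may write the fibre product as $H\oplus F$, with differential $(y,x)\mapsto(\partial y+\theta x,\partial x)$ and $\partial\theta+\theta\partial=0$. Then $x\mapsto(-h\theta x,x)$ is a chain map splitting the projection. Hence the projection is a homotopy equivalence. The same holds for $F'$. In the bigraded case, all choices can be made homogeneous.
\end{proof}

\subsection{The mapping cone}
Let $E$ be the representation given by
\[
p_1=\mat110{U_1},\quad p_2=\mat{U_2}{-1}01,\quad p_3=\mat100{V_1},\quad p_4=\mat{V_2}001 .
\]
Its potential is $\kappa=U_1V_1+U_2V_2$. The first basis vectors span a copy of $N^{24}$, with quotient $N^{13}$. Hence $C(E)=C_-\oplus C_+$ has an upper triangular differential, whose off-diagonal entry $f'\colon C_+\to C_-$ anticommutes with $\partial$. Put $f(\x)=(-1)^{|\x|}f'(\x)$, where $|\x|$ is the parity of $\x$. Then $f$ is a chain map, and
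\begin{equation}\label{eq:cone}
C(E)\cong\Cone(f).
\end{equation}

\begin{lemma}\label{lem:key}
There is an exact sequence of representations
\[
0\longrightarrow\Pi(\kappa)\overset\iota\longrightarrow E\overset\pi\longrightarrow N^{14}/u\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Define
\[
\iota_0=\mat0u1{U_2},\quad\iota_1=\mat11{U_1}{U_2},\quad\iota_2=\mat{-u}0{U_1}1,\quad\iota_3=\mat{-u}0{U_1V_1}1 .
\]
For $i=1,2,3,4$, the products $p_i\iota_{i-1}$ and $\iota_ip_i$ are both equal to
\[
\mat1{U_1}{U_1}{U_1U_2},\quad\mat{-u}0{U_1}{U_2},\quad\mat{-u}0{U_1V_1}{V_1},\quad\mat{-uV_2}0{U_1V_1}1,
\]
respectively. Define $\pi_0=\pi_2=\pi_3=(1,0)$ and $\pi_1=(U_1,-1)$. Modulo $u$ we have
\[
\pi_1p_1=U_1\pi_0,\qquad\pi_2p_2=\pi_1,\qquad\pi_3p_3=\pi_2,\qquad\pi_0p_4=V_2\pi_3 .
\]
So $\iota$ and $\pi$ commute with the $p_i$. They then commute with the $q_i$, because the $p_i$ are injective on $E$ and on $N^{14}/u$.

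Each $\pi_i$ is onto, and each $\iota_i$ is injective, having determinant $-u$. The kernel of $\pi_i$ is spanned by $(u,0)$ and $(0,1)$ for $i\neq1$, and by $(1,U_1)$ and $(0,u)$ for $i=1$. In each case this is the span of the columns of $\iota_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}, apart from the gradings]
By Lemmas~\ref{lem:functor}, \ref{lem:contract} and~\ref{lem:key}, $C(E)$ maps onto $C_0/u$ with contractible kernel. So does $C_0\otimes\KK$, by \eqref{eq:quotients}. Both have curvature $\omega-\kappa$, since $N^{14}$ has potential $U_1V_2+U_2V_1=\kappa+uv$ and $\KK$ has curvature $uv$. Now apply Lemma~\ref{lem:compare} and \eqref{eq:cone}.
\end{proof}

\subsection{Gradings}
Assume that $c_1(\spinc)$ and the class of the link are torsion. Let $\gr^S$ be the absolute bigrading for the placement $S$, and put $g=\gr^{14}$. Call a representation $N$ \emph{graded} if its modules are bigraded, and each $p_i$ and $q_i$ has the same degree as in $N^{14}$. That is, $p_1,q_2,q_3,p_4$ have the degrees of $U_1,U_2,V_1,V_2$, and the other four maps have degree zero. In this case $C(N)$ is bigraded by $g(\x)+\deg e$, and $\partial$ has degree $(-1,-1)$.

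Let $\delta_j(\x)$ be $1$ if $i(\x)=j$, and $0$ otherwise.

\begin{lemma}\label{lem:gradings}
We have $\gr^{24}=g+(1-2\delta_1,\,0)$ and $\gr^{13}=g+(0,\,2\delta_3-1)$.
\end{lemma}

\begin{proof}
The grading $\gr_w$ depends only on the positions of $\theta_1,\theta_2$, and $\gr_z$ only on those of $\theta_3,\theta_4$. So it suffices to prove that
\begin{equation}\label{eq:23}
\gr^{23}=g+(1-2\delta_1,\,2\delta_3-1).
\end{equation}
Put $\kappa'=U_1V_2+U_2V_1$. There is an exact sequence $0\to N^{14}\to\Pi(\kappa')\to N^{23}\to0$, given by the following table and checked by multiplying out, as in Lemma~\ref{lem:key}.
\[
\begin{array}{c|cccc}
i&0&1&2&3\\ \hline
\text{inclusion (a column)}&(U_1,-1)&(1,-1)&(1,-U_2)&(1,-U_2V_1)\\
\text{projection (a row)}&(1,U_1)&(1,1)&(U_2,1)&(U_2V_1,1)\\
\text{degree of the first basis vector}&(2,0)&(0,0)&(0,0)&(0,0)\\
\text{degree of the second basis vector}&(0,0)&(0,0)&(2,0)&(2,2)
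\end{array}
\]
The last two rows make $\Pi(\kappa')$ graded, with the inclusion of degree zero. The generators of the quotient have degrees $(2,0),(0,0),(2,0),(2,2)$, so $C(N^{23})$ inherits the bigrading $g+(2-2\delta_1,2\delta_3)$.

By Lemma~\ref{lem:contract}, the connecting map $C(N^{23})\to C(N^{14})$ is a homotopy equivalence, up to the sign $(-1)^{|\x|}$. It has degree $(-1,-1)$. It therefore has degree zero if we grade its source by the right side of \eqref{eq:23}. The two sides of \eqref{eq:23} are both compatible with the module structure and with every domain, so they differ by a constant.

Reduce modulo two and set all $V_i=1$. Both complexes then compute $\mathrm{HF}^-(Y,\spinc)$, which is non-zero and bounded above. It cannot be isomorphic to a non-trivial shift of itself, so the first coordinate of the constant vanishes. Setting all $U_i=1$ instead treats the second coordinate.
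\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:strong}]
Give the first basis vector of $E_1$ degree $(-2,0)$, the second basis vector of $E_3$ degree $(0,2)$, and all the other basis vectors degree zero. Then $E$ is graded, and $\pi$ has degree zero. Lemma~\ref{lem:compare} gives a bigraded equivalence $C(E)\simeq C_0\otimes\KK$, provided that $e_0$ and $e_1$ are given degrees $(0,0)$ and $(-1,1)$.

By Lemma~\ref{lem:gradings}, the bigrading of $C(E)$ is $\gr^{24}-(1,0)$ on $C_-$ and $\gr^{13}+(0,1)$ on $C_+$. Raise both sides of the equivalence by $(1,0)$. Then $C_-$ has its absolute bigrading, and $C_+$ has its absolute bigrading raised by $(1,1)$. So $f$ has degree zero, and $e_0,e_1$ have the stated degrees.
\end{proof}

\begin{remark}
The upper right entries $(1,-1,0,0)$ of the matrices defining $E$ can be replaced by any vector in $R^4$, and the resulting chain map depends linearly on this vector. Thus $f=\psi-\psi'$, where $\psi$ and $\psi'$ correspond to $(1,0,0,0)$ and $(0,1,0,0)$. Changing the splittings of the modules $E_i$ shows that the vectors
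\[
(U_1,-U_2,0,0),\quad(0,1,-1,0),\quad(0,0,V_1,-V_2),\quad(-1,0,0,1)
\]
give null-homotopic maps. Hence $U_1\psi\simeq U_2\psi'$ and $V_2\psi\simeq V_1\psi'$. These are the relations found in \cite{AGL} for the two crossing change cobordism maps, and the signs here and in $f$ are the ones predicted there. We do not prove that $\psi$ and $\psi'$ are those cobordism maps.
\end{remark}

\section{Twisting along many strands}\label{sec:twist}

In this section the coefficients are $\F=\Z/2$, every link component has one pair of basepoints, and $R=\F[U_1,\dots,U_\ell,V_1,\dots,V_\ell]$.

Let $\gamma_1,\dots,\gamma_m$ be the boundaries of consecutive parallel copies of $D$, and let $J$ be their union. Surgery with framing $-1$ on any $k$ of these circles turns $L$ into $L(k)$. Denote the variables of $\gamma_i$ by $W_i$ and $Z_i$, and put $\mathcal S=R[W_1,Z_1,\dots,W_m,Z_m]$. We write the Alexander multi-grading of $L\cup J$ as $(\mathbf a,s_1,\dots,s_m)$, so that $s_i\in\Z+\frac m2$. The variable $W_i$ lowers $s_i$ by one, and $Z_i$ raises it by one.

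\subsection{The surgery formula}
We use the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, in Zemke's version for the Floer complex of the remaining link \cite[Corollary 9.2]{ZemSurg}, with the gradings of \cite[Section 10]{ZemSurg}. Applied to $J$, it gives a complex
\[
\X=\bigoplus_{\varepsilon\in\{0,1\}^m}C_\varepsilon,\qquad\mathcal D=\sum_{\vec M}\Phi^{\vec M},
\]
where $\vec M$ ranges over the oriented sublinks of $J$. It has the following properties, which hold equally for any smaller number of circles.

\begin{enumerate}
\item[(X1)] $C_\varepsilon$ is a finitely generated free complex over the ring obtained from $\mathcal S$ by replacing $\F[W_i,Z_i]$ with $\F[\mathsf U_i,T_i^{\pm1}]$ whenever $\varepsilon_i=1$. It has gradings $\gr_w$, $\mathbf a$ and $s_1,\dots,s_m$, in which $\mathsf U_i$ and $T_i$ have the degrees of $W_iZ_i$ and $Z_i$. The initial vertex is $C_{\mathbf 0}=\CFL(L\cup J)$.

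\item[(X2)] $\Phi^\emptyset$ is the internal differential. The map $\Phi^{\vec M}$ changes $\varepsilon_i$ from $0$ to $1$ for each $\gamma_i\subset M$. Each negatively oriented $\gamma_i$ in $\vec M$ adds $\lambda$ to $\mathbf a$ and lowers $s_i$ by one. The Alexander gradings are otherwise preserved.

\item[(X3)] Fix an orientation $\eta\in\{\pm1\}^m$ of $J$, and let $\mathcal D_\eta$ be the sum of the $\Phi^{\vec M}$ with $\vec M$ oriented by $\eta$. Where $\varepsilon_i=1$, let $(W_i,Z_i)$ act as $(\mathsf U_iT_i^{-1},T_i)$ if $\eta_i=1$, and as $(T_i^{-1},\mathsf U_iT_i)$ if $\eta_i=-1$. Then $\mathcal D_\eta$ is an $\mathcal S$-linear differential. Put $x_i=Z_i$ if $\eta_i=1$, and $x_i=W_i$ otherwise. The edge maps $\Phi^{\eta_i\gamma_i}$ become homotopy equivalences when $x_i$ is inverted.

\item[(X4)] There is an $R$-linear homotopy equivalence $\X\simeq\CFL(L(m))$. Under it, the Maslov grading and the Alexander multi-grading are
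\[
\gr_w+\#\{i:\varepsilon_i=0\}+\sum_i\Big(\tfrac14-\big(s_i+\tfrac12-\tfrac{|\lambda|}2\big)^2\Big)
\qquad\text{and}\qquad\mathbf a+\sum_is_i\lambda .
\]

\item[(X5)] Fix $I\subseteq\{1,\dots,m\}$. For each $i\notin I$, set $\varepsilon_i=1$ and fix the value of $s_i$. The resulting subcomplex is homotopy equivalent to the surgery complex of $\bigcup_{i\in I}\gamma_i$. The equivalence lowers $\mathbf a$ by $(m-|I|)\lambda/2$, and preserves $\gr_w$ and the remaining $\varepsilon_i$ and $s_i$.
\end{enumerate}

The formula is usually stated for a completion of $\X$. Here $\gr_w$ is bounded above on each $C_\varepsilon$, so the expressions in (X4) show that $\X$ is finite-dimensional in each multi-degree. We may therefore work with the direct sum of the homogeneous pieces.

The geometric input is a bound on the support of $\HFLa(L\cup J)$.

\begin{lemma}\label{lem:support}
If $\HFLa(L\cup J)$ is non-zero in Alexander grading $(\mathbf a,s_1,\dots,s_m)$, then $|s_i|\le\frac m2$ and $|s_i-s_{i+1}|\le1$ for all $i$.
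\end{lemma}

\begin{proof}
This is clear if the $\gamma_i$ bound disks disjoint from $L$. Otherwise we discard any split unknotted components of $L$, which does not change the support. By \cite[Theorem 1.1]{Thurston}, each class $h$ in the first cohomology of the link complement satisfies
\[
2\max|h(\mathbf t)|=x(\mathrm{PD}\,h)+\sum|h(\text{meridian})| .
\]
Here $\mathbf t$ ranges over the support of $\HFLa$, the sum is over the components, and $x$ is the Thurston norm. The class $h=s_i$ is dual to a disk with at most $m$ punctures, so the right side is at most $(m-1)+1$. The class $h=s_i-s_{i+1}$ is dual to the annulus between $\gamma_i$ and $\gamma_{i+1}$, so the right side is $2$.
\end{proof}

\subsection{An acyclic cube}
Put $a_i=i-\frac{m+1}2$, so that $\mathcal A=\{a_1,\dots,a_m\}$, and put $j_i=a_i-\frac12$. Thus $j_1=-\frac m2$, $j_{i+1}=j_i+1$ and $j_m=\frac m2-1$.

Given $\eta$, define $\nu_i=s_i$ if $\eta_i=1$, and $\nu_i=s_i+\varepsilon_i$ if $\eta_i=-1$. By (X2), the differential $\mathcal D_\eta$ preserves $\nu=(\nu_1,\dots,\nu_m)$.

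\begin{lemma}\label{lem:acyclic}
The complex $(\X,\mathcal D_\eta)$ is acyclic in each degree $\nu$ such that
\begin{equation}\label{eq:range}
\nu_i\ge j_i+1\ \text{ when }\eta_i=1,\qquad\nu_i\le j_i\ \text{ when }\eta_i=-1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\check C=\bigotimes_i(\mathcal S\to x_i^{-1}\mathcal S)$, with all tensor products over $\mathcal S$. By (X3), each $x_i^{-1}\X$ is acyclic, so the projection $\X\otimes\check C\to\X$ is a quasi-isomorphism. If $\varepsilon\neq\mathbf0$, then some $x_i$ acts invertibly on $C_\varepsilon$, and $C_\varepsilon\otimes\check C$ is acyclic. So the projection $\X\otimes\check C\to C_{\mathbf0}\otimes\check C$ is also a quasi-isomorphism. As $C_{\mathbf0}$ is free, the last complex has the same homology as $C_{\mathbf0}\otimes\Gamma$, where
\[
\Gamma=\bigotimes_i\,(x_i^{-1}\mathcal S/\mathcal S).
\]
All these identifications preserve $\nu$.

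The module $\Gamma$ is spanned by monomials in which each $x_i$ has a negative exponent and the other variables have non-negative exponents. Such a monomial has $s_i\le-1$ if $\eta_i=1$, and $s_i\ge1$ if $\eta_i=-1$.

By cancellation, we may replace $C_{\mathbf0}$ with a homotopy equivalent complex freely generated by a homogeneous basis of $\HFLa(L\cup J)$. Suppose that a generator $y$ contributes to a degree $\nu$ satisfying \eqref{eq:range}. Then
\[
s_i(y)\ge j_i+2\ \text{ when }\eta_i=1,\qquad s_i(y)\le j_i-1\ \text{ when }\eta_i=-1 .
\]
Since $|s_i(y)|\le\frac m2$, this forces $\eta_1=1$ and $\eta_m=-1$. So there is an $i$ with $\eta_i=1$ and $\eta_{i+1}=-1$. But then
\[
s_i(y)-s_{i+1}(y)\ge(j_i+2)-(j_{i+1}-1)=2,
\]
contrary to Lemma~\ref{lem:support}. Hence no generator contributes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Identify $\mathcal A$ with $\{1,\dots,m\}$. For a subset $I$, let $\X_I\subset\X$ be the subcomplex on which $(\varepsilon_i,s_i)=(1,j_i)$ for all $i\notin I$. By (X4) and (X5), $\X_I$ is homotopy equivalent to $\CFL(L(|I|))$, with the Maslov grading raised by $\sum_{i\notin I}\mu_{a_i}$ and the Alexander multi-grading raised by $\sum_{i\notin I}a_i\lambda$.

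The inclusions $\X_I\subset\X_{I\cup\{i\}}$ form a commutative cube. We claim that its total complex is acyclic. The summand of $\X$ with given $\varepsilon$ and $s_1,\dots,s_m$ occurs along a face of this cube, whose dimension is the number of $i$ with $(\varepsilon_i,s_i)=(1,j_i)$. Along that face the maps are identities. So the cube is a finite resolution of the quotient complex $\mathcal Q$ of $\X$ spanned by the summands having no such $i$. It suffices to show that $\mathcal Q$ is acyclic.

To a summand of $\mathcal Q$ assign the orientation $\eta$ with $\eta_i=1$ if $s_i>j_i$, and $\eta_i=-1$ otherwise. The differential of $\mathcal Q$ preserves $\eta$. Indeed, by (X2), a term which lowers $s_i$ from $j_i+1$ to $j_i$ also makes $\varepsilon_i=1$, and so vanishes in $\mathcal Q$. Thus $\mathcal Q=\bigoplus_\eta\mathcal Q_\eta$, and $\mathcal Q_\eta$ consists of exactly the summands satisfying \eqref{eq:range}.

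Filter $\mathcal Q_\eta$ by $\sum_i\eta_i\nu_i$, which is bounded below on it. The terms of $\mathcal D_\eta$ preserve this quantity, and all other terms of $\mathcal D$ strictly lower it. The associated graded complex is acyclic by Lemma~\ref{lem:acyclic}. This proves the claim.

Finally, use homological perturbation to replace each vertex $\X_I$ by $\CFL(L(|I|))$. This yields maps $D_{I,I'}$ whose sum is a differential, and the shifts computed above give their degrees. The resulting complex is acyclic, free and finitely generated over a polynomial ring, and it is graded by $\gr_w+\gr_z$, in which every variable has negative degree. It is therefore contractible.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\chi(k)\in\Z[t_1^{\pm1/2},\dots,t_\ell^{\pm1/2}]$ be the graded Euler characteristic of $\HFLa(L(k))$, a normalization of the multi-variable Alexander polynomial. Let $\sigma$ be the shift $k\mapsto k+1$. Since the $\mu_a$ are even, Theorem~\ref{thm:twist}, applied to every $L(k)$, categorifies the recurrence
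\[
\prod_{a\in\mathcal A}(1-t^{-a\lambda}\sigma)\,\chi=0 .
\]
For $m=2$ this is Conway's second identity. For the torus links $L(k)=T(m,mk)$, with $m\ge2$ and $k\ge1$, $\chi(k)$ is a fixed non-zero multiple of $(t^{k\lambda/2}-t^{-k\lambda/2})^{m-1}$. This is a combination of $m$ distinct exponentials in $k$ with non-zero coefficients, so it satisfies no recurrence of order less than $m$. Hence no multi-graded sequence involving fewer than $m+1$ consecutive links $L(k)$, with shifts independent of $k$ and a non-trivial Euler characteristic relation, can hold in general.
\end{remark}

\end{document}
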